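\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cS}{\mathcal S}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\recallname}{}
\newtheorem*{recallthm}{\recallname}
\newenvironment{recall}[1]
  {\renewcommand{\recallname}{Theorem~\ref{#1}}\begin{recallthm}}
  {\end{recallthm}}

\begin{document}

\title{Short Proofs for Search Problems in Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A 1-dimensional subspace of $\GF(q)^n$ is hidden, and we may ask of any
subspace whether it contains the hidden one. H\'eger, Patk\'os and Tak\'ats
studied the number $A(n,q)$ of adaptive queries and the number $M(n,q)$ of
non-adaptive queries needed to find it. We give short, self-contained proofs of
their four main theorems, in the stronger form
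\[
(q-1)(n-1)+1=A(n,q)\le M(n,q)\le 2qn \qquad (n\ge2)
\]
and
\[
A(3,q)<M(3,q)\qquad (q\ge3).
\]
In particular, $A(n,q)$ is determined in every dimension.
\end{abstract}

\section{Introduction}

An unknown element of an $N$-element set can be found with $\lceil\log N\rceil$
membership queries, and it makes no difference whether the queries are chosen
one at a time or all in advance. (Logarithms are to base 2.) Both facts can fail
when only certain subsets may be asked. H\'eger, Patk\'os and Tak\'ats
\cite{HPT} showed that they do fail in the following natural model.

Let $q$ be a prime power and let $V=\GF(q)^n$. We call the 1-dimensional
subspaces of $V$ \textit{points}; they are the points of $\PG(n-1,q)$. One point
is marked. A query is a subspace of $V$, and it is answered YES exactly when it
contains the marked point. Let $A(n,q)$ be the least number of queries that
always suffices in \textit{adaptive search}, where each query may depend on the
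earlier answers. Let $M(n,q)$ be the corresponding number for
\textit{non-adaptive search}. Thus $M(n,q)$ is the least size of a
\textit{separating system}, a family of queries to which no two points give the
same answers. Clearly
\begin{equation}\label{eq:trivial}
\log\frac{q^n-1}{q-1}\le A(n,q)\le M(n,q),
\end{equation}
since $k$ answers distinguish at most $2^k$ points. For $n=1$ there is nothing
to search for, so we assume $n\ge2$ throughout.

Each of the four theorems below contains the theorem of \cite{HPT} with the same
number. Section~\ref{sec:planes} deals with planes. For any projective plane
$\pi$, define $A(\pi)$ and $M(\pi)$ as above, with points and lines as queries.

\begin{theorem}\label{thm:adplane}
Every projective plane $\pi$ of order $q$ satisfies $A(\pi)\le2q-1$. Equality
holds for $\PG(2,q)$, that is, $A(3,q)=2q-1$.
\end{theorem}

In \cite{HPT} the inequality $A(3,q)<M(3,q)$ is derived for $q\ge9$ from a
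theorem of H\'eger and Tak\'ats \cite{HT} on semi-resolving sets and a theorem
of Ball and Blokhuis \cite{BB} on double blocking sets. We obtain it from one
count of incidences.

\begin{theorem}\label{thm:gap}
Every projective plane $\pi$ of order $q\ge3$ satisfies $M(\pi)\ge2q$. In
particular, $A(3,q)<M(3,q)$ for $q\ge3$.
\end{theorem}

Section~\ref{sec:general} deals with arbitrary dimension. The bounds of
\cite{HPT} place $A(n,q)$ between the logarithm in \eqref{eq:trivial} and
$(q-1)(n-1)+1$. It turns out that the upper bound is exact.

\begin{theorem}\label{thm:ad}
For all $n\ge2$ and all prime powers $q$ we have $A(n,q)=(q-1)(n-1)+1$.
\end{theorem}

\begin{theorem}\label{thm:nonad}
For all $n\ge2$ and all prime powers $q$ we have
\[
\tfrac12qn\le(q-1)(n-1)+1\le M(n,q)\le2qn.
\]
\end{theorem}

Hence $M(n,q)>(1-\frac1q)(1-\frac1n)qn$, which is the bound $(1-o(1))qn$ of
\cite{HPT}. That bound is stated there for $q\to\infty$, but it has to be read
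with $n\to\infty$ as well, or with $n-1$ in place of $n$, because $M(2,q)=q$.
Theorem~\ref{thm:nonad} gives both readings, and it improves the explicit
estimate of \cite{HPT} for every $n$ and $q$ (see Section~\ref{sec:remarks}).

We close the Introduction with the idea behind the lower bounds. In \cite{HPT}
the Adversary who answers the queries in the plane picks the moment of his first
YES with care. The analysis needs a theorem of Blokhuis and Brouwer \cite{BlBr}
on tangents to blocking sets, and a separate discussion of point queries. The
lower bound on $M(n,q)$ comes from an unrelated source, Katona's theorem on
separating systems \cite{K}. Our Adversary simply says NO whenever he can. The
rejected subspaces then end up covering all points but one, and such a cover is
large by the theorem of Jamison \cite{J} and of Brouwer and Schrijver \cite{BS}.
This gives the lower bounds of Theorems~\ref{thm:adplane}, \ref{thm:ad}
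and~\ref{thm:nonad} at once. The polynomial argument of Brouwer and Schrijver
takes a few lines, and we include it, so that no outside result is used.

The closest earlier work we know concerns minimal codes and strong blocking
sets. There the same covering bound was applied by Tang, Qiu, Liao and Zhou
\cite{TQLZ}, by Alfarano, Borello, Neri and Ravagnani \cite{ABNR}, and by
H\'eger and Nagy \cite{HN}. We are not aware of an earlier determination of
$A(n,q)$ for general $n$ and $q$.

\section{Projective planes}\label{sec:planes}

Throughout this section $\pi$ is a projective plane of order $q$, not
necessarily Desarguesian, and queries are regarded as sets of points. We start
with adaptive search, where the algorithm is essentially that of \cite{HPT}.

\begin{recall}{thm:adplane}
Every projective plane $\pi$ of order $q$ satisfies $A(\pi)\le2q-1$. Equality
holds for $\PG(2,q)$, that is, $A(3,q)=2q-1$.
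\end{recall}

\begin{proof}
Ask a line $\ell$. If the answer is YES, ask $q$ of its points, for a total of
$q+1\le2q-1$ queries. If it is NO, the other lines through a fixed point of
$\ell$ split the remaining points into $q$ classes of size $q$. Then $q-1$ line
queries find the class and $q-1$ point queries find the point. The equality for
$\PG(2,q)$ is the case $n=3$ of Theorem~\ref{thm:ad}, whose proof does not use
this section.
\end{proof}

We turn to non-adaptive search. The observation on points of degree 0 and 1 that
opens the next proof, and its use in counting incidences, appear in dual form in
\cite{HT}. By leaving out one line we make the count exactly tight at $2q-1$
queries, so that the case of equality is easy to exclude.

\begin{recall}{thm:gap}
Every projective plane $\pi$ of order $q\ge3$ satisfies $M(\pi)\ge2q$. In
particular, $A(3,q)<M(3,q)$ for $q\ge3$.
\end{recall}

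\begin{proof}
Let $\cS$ be a separating system with $m$ members, and let the degree $d(P)$ of
a point $P$ be the number of members containing it. By separation, at most one
point has degree 0, and each member contains at most one point of degree 1.

Fix $U\in\cS$ and a line $\ell\supseteq U$, and consider the $q^2$ points off
$\ell$. Each of the other $m-1$ members contains at most $q$ of them, and at
most $m-1$ of them have degree 1. Therefore
\begin{equation}\label{eq:count}
(m-1)q\ \ge\ \sum_{P\notin\ell}d(P)\ \ge\ 2q^2-2-(m-1),
\end{equation}
which rearranges to $m\ge2q-1$.

Suppose that $m=2q-1$, so that both inequalities in \eqref{eq:count} are
equalities. Then every member other than $U$ is a line containing a point of
degree 1, and every point off $\ell$ has degree at most 2. As $U$ was arbitrary,
all members are such lines. As $m>q+1$, every point lies off one of them, so all
degrees are at most 2. Thus a given member is met by the other $2q-2$ members in
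distinct points, none of which is its point of degree 1. This gives $2q-2\le q$,
contrary to $q\ge3$. Hence $M(\pi)\ge2q>A(\pi)$.
\end{proof}

\section{General bounds}\label{sec:general}

We now prove Theorems~\ref{thm:ad} and~\ref{thm:nonad}. The only fact about
finite fields that we need is
\begin{equation}\label{eq:sum}
\sum_{t\in\GF(q)}t^e=0\qquad\text{for }0\le e<q-1,
\end{equation}
where $0^0=1$. For $e=0$ the sum is $q\cdot1=0$. Otherwise there is some
$c\ne0$ with $c^e\ne1$, and the substitution $t\mapsto ct$ shows that the sum is
unchanged when multiplied by $c^e$.

\begin{recall}{thm:ad}
For all $n\ge2$ and all prime powers $q$ we have $A(n,q)=(q-1)(n-1)+1$.
\end{recall}

\begin{proof}
For the lower bound, let the Adversary answer NO unless the query contains every
point consistent with his earlier answers. A forced YES excludes nothing. So
there is always a consistent point, and the consistent points are exactly those
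outside the subspaces answered NO. When the search ends, these subspaces
$U_1,\dots,U_k$ therefore cover all points but one, say $\langle p\rangle$.
Here $k\ge1$ since $n\ge2$.

Now we argue as in \cite{BS}. For each $i$ choose a linear form $f_i$ that
vanishes on $U_i$ and has $f_i(p)=1$. Choose coordinates so that $f_1=x_1$, and
put
\[
F(x_2,\dots,x_n)=\prod_{i=2}^kf_i(1,x_2,\dots,x_n).
\]
The product is 1 when $(1,x_2,\dots,x_n)=p$. Any other vector
$(1,x_2,\dots,x_n)$ lies neither in $\langle p\rangle$ nor in $U_1$, so it lies
in some $U_i$ with $i\ge2$, and the product is 0. Thus the values of $F$ on
$\GF(q)^{n-1}$ sum to 1. By \eqref{eq:sum}, the values of a monomial sum to 0
unless all its $n-1$ exponents are at least $q-1$. Hence
$k-1\ge\deg F\ge(q-1)(n-1)$.

For the upper bound, ask the hyperplanes $x_1=0$, $x_2=0,\dots$ in turn until
the first NO, say at $x_i=0$. The marked point is then spanned by a vector
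$(0,\dots,0,1,v_{i+1},\dots,v_n)$. For each $j>i$, find $v_j$ by asking
$x_j=ax_i$ for the $q-1$ non-zero values of $a$. The number of queries is
$i+(q-1)(n-i)\le1+(q-1)(n-1)$.
\end{proof}

For the non-adaptive upper bound we keep the idea of \cite{HPT} of asking random
pencils of hyperplanes. We sample linear maps to $\GF(q)^2$ in place of
subspaces of codimension 2, which removes the need to count subspaces.

\begin{recall}{thm:nonad}
For all $n\ge2$ and all prime powers $q$ we have
\[
\tfrac12qn\le(q-1)(n-1)+1\le M(n,q)\le2qn.
\]
\end{recall}

\begin{proof}
The first inequality is $(q-2)(n-2)\ge0$, and the second is $A(n,q)\le M(n,q)$.

For the third, let $T=(f,g)\colon V\to\GF(q)^2$ be linear, and ask the $q$
subspaces $\ker(g-af)$, $a\in\GF(q)$. If $\langle v\rangle$ is marked, the
answers determine the subspace $\langle Tv\rangle$. Indeed, it is $\{0\}$ if all
answers are YES, it is $\langle(1,a)\rangle$ if only the answer for $a$ is YES,
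and it is $\langle(0,1)\rangle$ if all answers are NO.

Choose $T$ uniformly at random. For distinct points $\langle u\rangle$ and
$\langle v\rangle$, the random vectors $Tu$ and $Tv$ are independent and uniform
in $\GF(q)^2$. Whatever $Tu$ is, at most $q-1$ vectors span the same subspace.
So the $q$ queries fail to separate the two points with probability at most
$(q-1)/q^2<1/q$. With $2n$ independent maps the probability is less than
$q^{-2n}$, and there are fewer than $q^{2n}$ pairs of points. Hence some choice
of $2n$ maps gives a separating system of at most $2qn$ subspaces.
\end{proof}

\section{Remarks}\label{sec:remarks}

The explicit lower bound on $M(n,q)$ that \cite{HPT} derives from Katona's
theorem is the left-hand side of
\[
\frac{(n-1)q\log q}{2+\log\frac{q^n-1}{q^{n-1}-1}}
\ \le\ \frac{(n-1)q\log q}{2+\log q}\ \le\ (n-1)(q-1),
\]
where the last step is $\log q\le2(q-1)$. So the lower bound of
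Theorem~\ref{thm:nonad} is always larger. In the other direction, the finer
analysis of random lines in \cite{HN} gives slightly smaller separating systems
than the ones above.

The condition $q\ge3$ in Theorem~\ref{thm:gap} is necessary. For $q=2$ the
coordinate hyperplanes form a separating system, and $A(n,2)=M(n,2)=n$. For
large $q$, only the proof of Theorem~\ref{thm:gap} is of interest, as better
bounds are known. For instance, $M(3,q)=2q+2\sqrt q$ for squares $q\ge121$
\cite{HT,HPT}. We also recall an unpublished lower bound of about $2q+\sqrt{2q}$
attributed to Blokhuis, for which we have no reference. We have not reproved
these finer results, nor the observation of \cite{HPT} that $M(3,q)/q$ has no
limit.

Our arguments do not decide whether $A(\pi)=2q-1$ for non-Desarguesian planes,
or whether $A(n,q)<M(n,q)$ for all $n\ge4$ and $q\ge3$.

\end{document}
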